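\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\mathbf e}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\w}{\mathbf w}

\begin{document}
\title{\bfseries On the Relative Distance to Markets with Integral Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A market for indivisible goods may have no competitive equilibrium, and a standard remedy is to perturb the budgets. Barman and Krishnamurthy showed that, under additive valuations, it is enough to change each budget by the price of one good. This amount can exceed the budget itself, which raises the question of whether a bounded \emph{relative} change is enough. We show that it is not. For every $c$ there is a market with six additive agents that has no equilibrium at any budget vector within a factor $c$ of the given one.

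For equal budgets and separable concave valuations, we determine the necessary perturbation up to a constant: with $n$ agents, a ratio of $\Theta(n)$ between the largest and smallest budget is always sufficient and sometimes necessary. The lower bound holds even if every agent is additive apart from at most one pair of goods that she regards as substitutes. The upper bound is $2n$, is attained by an allocation that is envy-free up to one good, and extends to arbitrary budgets.
\end{abstract}

\section{Introduction}
Competitive equilibrium is a basic method for dividing goods without money. Each agent receives an artificial budget that represents her entitlement. Prices are then set so that every agent obtains her favorite affordable bundle and all goods are sold. With divisible goods such prices exist under mild conditions, and equal budgets yield an efficient and envy-free division~\cite{Varian}.

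With indivisible goods the method already fails for one good and two agents with equal budgets. In that example, giving one agent slightly more money restores the equilibrium. This observation underlies a line of work on perturbed budgets. Budish~\cite{Budish} proved that an arbitrarily small perturbation suffices if the market only has to clear approximately. Babaioff, Nisan and Talgam-Cohen~\cite{BNT} insisted on exact clearing and identified cases in which small perturbations still work. They do not work in general~\cite{BNT,SH}.

Barman and Krishnamurthy~\cite{BK} gave a positive result for all additive markets by allowing a larger change. If $\p$ is the equilibrium price vector of the divisible market, then moving each budget by at most $\|\p\|_\infty$ produces a \emph{pure} market, that is, a Fisher market with an integral equilibrium. This is a strong guarantee when goods are cheap. When they are expensive it permits a budget to fall to zero. For pure markets this is unavoidable, as the one-good example shows. But the equilibria of~\cite{Budish,BNT} are more permissive, since agents cannot demand fractions of goods, and they handle that example easily.

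Budgets matter only through their ratios. It is therefore natural to ask:
\begin{quote}
\emph{By what factor must the budgets be changed before a market for indivisible goods has an exact competitive equilibrium?}
\end{quote}
A universal constant would mean that exact equilibria can always respect entitlements approximately. The earlier counterexamples exclude small perturbations, but they leave room for such a constant. We show that there is none.

\begin{itemize}
\item \emph{Additive valuations.} For every $c$, there is a market with six additive agents that has no equilibrium within a factor $c$ of its budgets (Theorem~\ref{thm:six}). With more agents, this happens even when every budget is $1$ or $c+2$ (Theorem~\ref{thm:main}(b)). In such a market, the perturbation must be nearly as large as the one that erases the difference in entitlements altogether.
\item \emph{Equal budgets.} For separable concave valuations, the usual extension of additive valuations to diminishing returns, the worst-case factor with $n$ agents is $\Theta(n)$. It lies between $(n-10)/28$ and $2n$ (Theorems~\ref{thm:main}(a) and~\ref{thm:upper}).
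\item \emph{A general upper bound.} Every separable concave market has an equilibrium within a factor $2/\beta$, where $\beta$ is the smallest agent's share of the total budget (Theorem~\ref{thm:upper}). In particular, the factor is bounded independently of the values and of the number of goods.
\end{itemize}

One case is not settled here. If the budgets are equal \emph{and} all valuations are additive, our upper bound of $2n$ applies, but we do not know whether a constant suffices. Our upper bound is an existence result, and we make no claim about its running time. \\

\noindent
{\bf Our Techniques:}
The lower bound uses a sequence of goods worth $1,2,\ldots,L$. Each agent who values these goods also shares a few identical tokens, worth $1$ each, with a partner. She can step down the sequence and buy a token from her partner, or sell a token and step up. We arrange that the token she can sell costs at least as much as the token she can buy. A price gap between two consecutive goods then forces a gap between the next two, so prices grow linearly and the owner of the last good must be rich. To use exact indifferences in this argument, we first add many goods of negligible value, which make the agents minimize their spending.

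For the upper bound, we find prices at which every agent spends at least her budget, and at most her budget plus the price of one good. Some of these prices can be enormous. We compress them with a subadditive function that is linear wherever an agent needs it to be. The compressed prices support the same allocation. \\

\noindent
{\bf Additional Related Work:}
Segal-Halevi~\cite{SH} exhibited markets, including additive ones, in which a set of budget vectors of positive measure admits no equilibrium. Our lower bounds exclude neighborhoods of arbitrarily large multiplicative radius. Other work relaxes the allocation rather than the budgets. Gul, Pesendorfer and Zhang~\cite{GPZ} obtain equilibria in lotteries under gross substitutes, and Nguyen and Vohra~\cite{NV} bound the excess demand for each good under near-substitutes. Separable concave valuations are gross substitutes. Theorem~\ref{thm:main}(a) thus shows that no constant amount of income inequality can replace these relaxations.

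The first step of our upper bound (Lemma~\ref{lem:balanced}) is a form of \emph{price envy-freeness up to one good}. For additive valuations this notion is due to Barman, Krishnamurthy and Vaish~\cite{BKV}, and a weighted version to Chakraborty et al.~\cite{CISZ}. Chaudhury et al.~\cite{CCG} used a related approximate notion for separable concave valuations. Our proof of the lemma adapts Mahara's fixed-point argument for chores~\cite{Mahara}, and it traverses a forest from the root down, as does the rounding of~\cite{BK}.

\section{Notation and Preliminaries}

A \emph{market} $\M=\langle [n],G,\V,\e\rangle$ consists of $n$ agents, a finite set $G$ of indivisible goods, monotone valuations $\V=(v_1,\ldots,v_n)$ on the subsets of $G$, and positive budgets $\e=(e_1,\ldots,e_n)$. An \emph{allocation} $A=(A_1,\ldots,A_n)$ is a partition of $G$. For prices $\p\in\mathbb R_{\ge0}^G$, we write $\p(S)=\sum_{g\in S}p_g$. \\

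\noindent
\textbf{Valuations:} A valuation is \emph{additive} if $v_i(S)=\sum_{g\in S}v_i(\{g\})$. A market is \emph{separable concave} if its goods are partitioned into types, with $s_t$ goods of type $t$, and the following holds. Agent $i$ has marginal values $u_{it1}\ge\cdots\ge u_{its_t}\ge0$ for each type $t$, and she values a bundle with $a_t$ goods of each type $t$ at $\sum_t\sum_{k\le a_t}u_{itk}$. Additive markets are the case in which every type has one good. Our lower bounds allow goods of the same type to have different prices, and our upper bound gives them the same price. \\

\noindent
\textbf{Equilibrium:} We use the notion of~\cite{Budish,BNT}.

\begin{definition}[Competitive Equilibrium]
A pair $(A,\p)$ is an \emph{equilibrium} at budgets $\e'$ if, for every agent $i$, we have $\p(A_i)\le e'_i$, and $\p(S)>e'_i$ for every bundle $S$ with $v_i(S)>v_i(A_i)$. It is an equilibrium \emph{within a factor $c$} of $\M$ if $e_i\le e'_i\le c\,e_i$ for all $i$.
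\end{definition}

Prices and budgets can be scaled together, so nothing is lost by only increasing budgets. Nothing changes if goods of price zero may stay unsold, because they can be given to any agent. An integral equilibrium of a pure market is an equilibrium in this sense, so our lower bounds also apply to pure markets. \\

\noindent
\textbf{Thrifty outcomes:} The lower bounds are proved for the following cost-minimizing notion, a version of Debreu's quasi-equilibrium~\cite{Debreu}.

\begin{definition}[Thrifty Outcome]
A pair $(A,\p)$ is \emph{thrifty} at budgets $\e'$ if, for every agent $i$ and every bundle $S$, we have $\p(A_i)\le e'_i$ and
\begin{itemize}
\item[{\rm T1:}] if $v_i(S)\ge v_i(A_i)$, then $\p(S)\ge\p(A_i)$;
\item[{\rm T2:}] if $v_i(S)>v_i(A_i)$, then $\p(S)\ge e'_i$.
\end{itemize}
It is thrifty \emph{within a factor $c$} of $\M$ if $e_i\le e'_i\le c\,e_i$ for all $i$.
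\end{definition}

Applying T1 to $S=A_i\setminus\{g\}$ gives a property that we use often.
\begin{itemize}
\item[T0:] A good whose removal does not lower its owner's value has price zero.
\end{itemize}

The next claim transfers impossibility results from thrifty outcomes to equilibria. It is proved in Appendix~\ref{app:thrifty}.

\begin{claim}\label{claim:thrifty}
Suppose that $\M$ has no thrifty outcome within a factor $c$. Add two or more agents with arbitrary positive budgets. Then one can add finitely many goods so that the resulting market has no equilibrium within a factor $c$. The new agents are additive, and each old agent's valuation is her old valuation plus an additive function of the new goods.
\end{claim}

\section{On the Distance to Integral Equilibria}

This section shows that the nearest market with an equilibrium can be arbitrarily far away.

\begin{theorem}[Main Result]\label{thm:main}
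Let $c\ge1$.
\begin{itemize}
\item[(a)] For every $n\ge 28c+10$, there is a separable concave market with $n$ agents and equal budgets that has no equilibrium within a factor $c$. Each agent is additive, except that she may regard one pair of goods as perfect substitutes.
\item[(b)] If $c$ is an integer, there is an additive market with $O(c^2)$ agents, each with budget $1$ or $c+2$, that has no equilibrium within a factor $c$.
\end{itemize}
\end{theorem}

\subsection{The Ladder Market}

Both parts use one construction. Fix positive integers $L$ and $m$, and put $\delta=1/(m+1)$. There are $L+1$ \emph{climbers}, each with budget $1$, and each climber has her own \emph{partner}. The goods are as follows.
\begin{itemize}
\item There are $L$ \emph{rungs} $g_1,\ldots,g_L$. Every climber values $g_j$ at $j$.
\item Each climber has $m$ \emph{tokens}. She values each of her tokens at $1$.
\end{itemize}
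Climbers are additive and value nothing else. A partner values only the tokens of her own climber. The two versions of the market differ in the partners.
\begin{itemize}
\item[(a)] Here $m=2$. A partner has budget $1$. Her value is $1$ if she holds at least one of the two tokens, and $0$ otherwise.
\item[(b)] Here $m=c+1$. A partner has budget $\delta$. She is additive and values each of the $m$ tokens at $1$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a thrifty outcome $(A,\p)$ within a factor $c$ of either version. We show that $L=O(c/\delta)$. The first lemma is the only place where the two versions differ.

\begin{lemma}\label{lem:token}
Let $k$ be a climber. If each of her tokens outside $A_k$ costs at least $\delta$, then she owns one of her tokens that costs at least $\delta$.
\end{lemma}
\begin{proof}
Her tokens outside $A_k$ have positive prices, so by T0 they all belong to her partner. The partner does not own all $m$ tokens. In version (a) this follows from T0. In version (b) it holds because her budget is at most $c\delta<m\delta$. Hence $k$ owns one of her tokens, say $t$.

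If the partner owns one of the tokens, say $t'$, then exchanging $t'$ for $t$ preserves her value, and T1 gives $p_t\ge p_{t'}\ge\delta$. Otherwise she strictly prefers $\{t\}$ to her bundle. Her budget is at least $\delta$, so T2 gives $p_t\ge\delta$.
\end{proof}

\begin{lemma}\label{lem:base}
Every rung costs at least $\delta$, and every rung $g_j$ with $j>m$ costs at least $1$.
\end{lemma}
\begin{proof}
There are more climbers than rungs, so some climber $k$ owns no rung. Her value is at most $m$. For $j>m$, applying T2 to $\{g_j\}$ gives $p_{g_j}\ge1$.

Now let $j$ be arbitrary. Exchanging one of her tokens for $g_j$ does not lower her value, so by T1 each of her tokens in $A_k$ costs at most $p_{g_j}$. By T0 the other goods in $A_k$ are free. Applying T2 to $A_k\cup\{g_j\}$ gives $(m+1)p_{g_j}\ge1$.
\end{proof}

By Lemma~\ref{lem:base} and T0, every rung belongs to a climber. Split the sequence $g_1,\ldots,g_L$ into maximal \emph{runs} $I_1,\ldots,I_R$ of consecutive rungs with the same owner.

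\begin{lemma}\label{lem:runs}
For $2\le r\le R$, every rung in $I_r$ costs at least $\delta$ more than every rung in $I_{r-1}$. Consequently, $p_{g_L}\ge R\delta$.
\end{lemma}
\begin{proof}
Let $g_0$ stand for taking no good, with value and price zero. Consider a run $I_r$ with $r<R$, with owner $k$ and first rung $g_a$. We may assume that
\[
p_{g_a}-p_{g_{a-1}}\ge\delta .
\]
For $r=1$ this is Lemma~\ref{lem:base}, and for $r>1$ it is the induction hypothesis.

Since the run is maximal, $k$ does not own $g_{a-1}$. Let $t$ be any of her tokens outside $A_k$. Exchanging $g_a$ for $g_{a-1}$ and $t$ preserves her value, so T1 gives $p_t\ge p_{g_a}-p_{g_{a-1}}\ge\delta$. By Lemma~\ref{lem:token}, she therefore owns one of her tokens, say $t^*$, with $p_{t^*}\ge\delta$.

Now take $g\in I_r$ and $h\in I_{r+1}$. She does not own $h$, and $h$ is worth at least as much to her as $g$ and $t^*$ together. By T1, $p_h\ge p_g+p_{t^*}\ge p_g+\delta$. This completes the induction. The last statement follows because the rungs in $I_1$ cost at least $\delta$.
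\end{proof}

It remains to rule out a small number of long runs.

\begin{lemma}\label{lem:length}
We have $L\le 4c/\delta+2c+2$.
\end{lemma}
\begin{proof}
We may assume $L\ge2m$, since $2m<4c/\delta$. Let $k$ own $g_L$, and write $P=p_{g_L}>0$. Let $H$ be the set of rungs $g_j$ with $j>L/2$ that $k$ does not own. Each rung with $j>L/2$ costs at least $1$ by Lemma~\ref{lem:base}, so $k$ owns at most $c$ of them. Hence $|H|\ge L/2-c$.

Any two rungs of $H$ are together worth more than $g_L$, so by T1 they together cost at least $P$. Thus all rungs of $H$, with at most one exception, cost at least $P/2$.

On the other hand, each run belongs to one climber and so costs at most $c$. By Lemma~\ref{lem:runs}, all rungs together cost at most $Rc\le Pc/\delta$. Therefore
\[
\Big(\frac L2-c-1\Big)\frac P2\le\frac{Pc}{\delta},
\]
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
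For (a), we have $\delta=1/3$. Take $L=\lfloor(n-4)/2\rfloor>14c+2$. By Lemma~\ref{lem:length}, the ladder market has no thrifty outcome within a factor $c$. It has $2L+2\le n-2$ agents. Apply Claim~\ref{claim:thrifty} with $n-2L-2$ new agents of budget $1$. The result is separable concave: the two tokens of each climber form a type, and every other good is a type of its own.

For (b), we have $\delta=1/(c+2)$. Take $L=4c(c+2)+2c+3$. Apply Lemma~\ref{lem:length}, and then Claim~\ref{claim:thrifty} with two new agents of budget $1$. Finally, multiply all budgets by $c+2$.
\end{proof}

\begin{remark}\label{rem:generic}
The counterexamples do not depend on ties or on zero values. A sufficiently small perturbation of the valuations preserves every strict preference. An equilibrium of the perturbed market is then an equilibrium of the original one. Hence our lower bounds also hold for strictly positive values and strict preferences.
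\end{remark}

\subsection{An Extension of Theorem~\ref{thm:main}}

The ladder market has many agents. If the budgets may be further apart, a fixed number is enough.

\begin{theorem}\label{thm:six}
For every integer $c\ge1$, there is an additive market with six agents that has no equilibrium within a factor $c$. The ratio between its largest and smallest budget is polynomial in $c$.
\end{theorem}

The proof is in Appendix~\ref{app:six}. Two rich agents fix the prices along a sequence of goods, and a single climber with increasing returns then has no stable position on it. In contrast, a factor of $2$ always suffices for two additive agents (Appendix~\ref{app:two}).

\section{Equilibria with Bounded Inequality}

We now prove the upper bound. Recall that an allocation $A$ is \emph{envy-free up to one good} (EF1) if, for all agents $i,k$ with $A_k\ne\emptyset$, some $g\in A_k$ satisfies $v_i(A_i)\ge v_i(A_k\setminus\{g\})$~\cite{Budish}.

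\begin{theorem}\label{thm:upper}
Every separable concave market has an equilibrium at budgets $\e'$ with
\[
e_i\le e'_i\le 2\sum_{j=1}^n e_j\qquad\text{for all } i .
\]
If the budgets $\e$ are equal, the equilibrium allocation can be chosen to be EF1.
\end{theorem}

The case $n=1$ is trivial, so let $n\ge2$. We may assume that there are more than $n$ goods, since worthless goods can be added now and deleted at the end. For a nonempty bundle $S$, let $\|S\|$ denote the highest price of a good in $S$, and put $\|\emptyset\|=0$.

\begin{lemma}\label{lem:balanced}
There are an allocation $A$ and prices $\p$, constant on each type, such that every agent $i$ satisfies
\begin{itemize}
\item[{\rm P1:}] $\p(S)>\p(A_i)$ whenever $v_i(S)>v_i(A_i)$;
\item[{\rm P2:}] $\p(A_i)-\|A_i\|\le e_i\le\p(A_i)$.
\end{itemize}
Moreover, $\p(A_j)=e_j$ for some agent $j$.
\end{lemma}
\begin{proof}
Perturb the marginal values so that they are positive, strictly decreasing within each type, and multiplicatively independent. The last condition means that no nontrivial product of their integer powers equals $1$; it excludes only a set of measure zero. Make the perturbation small enough to preserve all strict preferences. It then suffices to prove the lemma for the perturbed values.

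\emph{Weights and prices.} Let $\Delta=\{\w\in\mathbb R_{\ge 0}^n:\sum_iw_i=1\}$. For $\w\in\Delta$, call $w_iu_{itk}$ the $k$-th \emph{bid} of agent $i$ on type $t$. Let the price $p_t$ be the $s_t$-th highest bid on type $t$. This price is positive and continuous in $\w$. Call an allocation \emph{$\w$-optimal} if it awards the goods of each type $t$ to $s_t$ highest bids, with ties broken arbitrarily. In such an allocation, $A_i$ maximizes $w_iv_i(S)-\p(S)$ over all bundles $S$. Hence P1 holds for every agent with $w_i>0$. An agent with $w_i=0$ receives nothing.

\emph{Choice of the weights.} Let $D_i$ be the set of $\w\in\Delta$ for which some $\w$-optimal allocation has $\p(A_i)/e_i=\min_j\p(A_j)/e_j$. The sets $D_i$ are closed and cover $\Delta$, and $D_i$ contains every $\w$ with $w_i=0$. Let $d_i(\w)$ be the $\ell_1$-distance from $\w$ to $D_i$, so that $d_i(\w)\le2w_i$. The map given by
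\[
w_i\ \longmapsto\ w_i-\frac{d_i(\w)}2+\frac1{2n}\sum_{j=1}^nd_j(\w)
\]
is continuous from $\Delta$ to itself. By Brouwer's theorem it has a fixed point $\w$. At this point all $d_i(\w)$ are equal and one of them is zero, so $\w$ lies in every $D_i$. Fix this $\w$. Let $\tau$ be the maximum of $\min_j\p(A_j)/e_j$ over the $\w$-optimal allocations.

\emph{The forest of ties.} Call type $t$ \emph{contested} if more than $s_t$ bids on it are at least $p_t$. A bid equal to $p_t$ on a contested type is \emph{optional}. Every other bid that is at least $p_t$ is \emph{forced}. Every $\w$-optimal allocation accepts all forced bids, and it rejects at least one optional bid on each contested type. Since $\w\in D_i$, the goods that $i$ wins by forced bids cost at most $\tau e_i$ in total.

An agent has at most one optional bid on each type. Join agent $i$ to type $t$ if she has one. A cycle in this bipartite graph would give a multiplicative relation among the marginal values, as the weights along it are positive and cancel. Hence the graph is a forest. Root each tree that contains an agent at an agent.

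\emph{Transfers.} Start with a $\w$-optimal allocation that attains $\tau$, and process the agents from the roots down. While the current agent $i$ has $\p(A_i)-\|A_i\|>\tau e_i$, do the following. She must have an accepted optional bid on a child type $t$. Indeed, otherwise her bundle would consist of goods won by forced bids and at most one good of her parent type. Some optional bid on $t$ is rejected, and it belongs to a child of $t$. Move one good of type $t$ from $i$ to that child.

After such a move the allocation is still $\w$-optimal, and $i$ still spends more than $\tau e_i$. Agents processed earlier are unaffected, and agents processed later only gain goods before their turn. At the end, therefore,
\[
\p(A_i)-\|A_i\|\le\tau e_i\le\p(A_i)\qquad\text{for all } i .
\]
By the definition of $\tau$, the right inequality is tight for some agent.

Some agent holds at least two goods, and all prices are positive, so $\tau>0$. Thus every bundle is nonempty, every weight is positive, and P1 holds. Dividing the prices by $\tau$ gives P2.
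\end{proof}

The prices in Lemma~\ref{lem:balanced} form an equilibrium at the budgets $\p(A_i)$, but these budgets may be arbitrarily large. The next step bounds them.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $A$, $\p$ and $j$ from Lemma~\ref{lem:balanced}. Put $E=\sum_ie_i$ and $\eta=e_j/n$, and define
\[
J=[0,E]\ \cup\ \bigcup_{i\ne j}\big[\,\|A_i\|,\ \p(A_i)+\eta\,\big].
\]
Let $\varphi(x)$ be the Lebesgue measure of $J\cap[0,x]$. The function $\varphi$ is nondecreasing and $1$-Lipschitz, and $\varphi(x)=x$ on $[0,E]$. By P2, the interval of agent $i\neq j$ has length at most $e_i+\eta$. Hence $\varphi\le2E$ everywhere.

The function $\varphi$ is subadditive. If $y\le E$, then $\varphi(x+y)\le\varphi(x)+y=\varphi(x)+\varphi(y)$, and the case $x\le E$ is symmetric. If $x,y\ge E$, then $\varphi(x+y)\le2E\le\varphi(x)+\varphi(y)$.

Set $q_g=\varphi(p_g)$ and $e'_i=\varphi(\p(A_i))$. By P2, $e_i=\varphi(e_i)\le e'_i\le2E$. We check that $(A,\q)$ is an equilibrium at $\e'$.

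For every agent $i$, the set $J$ contains the interval from $\|A_i\|$ to a point strictly above $\p(A_i)$. For $i=j$ this holds because $\p(A_j)=e_j<E$. So $\varphi$ has slope $1$ on this interval. Apart from one most expensive good, the goods of $A_i$ cost at most $e_i\le E$ in total, so their prices do not change. It follows that
\[
\q(A_i)=\varphi(\|A_i\|)+\p(A_i)-\|A_i\|=\varphi(\p(A_i))=e'_i .
\]
If $v_i(S)>v_i(A_i)$, then $\p(S)>\p(A_i)$ by P1. Subadditivity, together with the fact that $\varphi$ increases strictly just above $\p(A_i)$, gives
\[
\q(S)\ge\varphi(\p(S))>\varphi(\p(A_i))=e'_i .
\]

Finally, suppose that the budgets $\e$ are equal. If $g$ is a most expensive good of $A_k$ under $\p$, then P2 gives $\p(A_k\setminus\{g\})\le\p(A_i)$. By P1, $v_i(A_k\setminus\{g\})\le v_i(A_i)$. Hence $A$ is EF1.
\end{proof}

Theorems~\ref{thm:main}(a) and~\ref{thm:upper} together give the tight bound.

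\begin{corollary}
Let $\rho(n)$ be the infimum of the numbers $c\ge 1$ such that every separable concave market with $n$ agents and equal budgets has an equilibrium within a factor $c$. Then
\[
\frac{n-10}{28}\le\rho(n)\le2n .
\]
\end{corollary}

\appendix

\section{Proof of Claim~\ref{claim:thrifty}}\label{app:thrifty}

Let $G$ be the goods of $\M$. Choose $\theta>0$ such that $v_i(S)>v_i(T)$ implies $v_i(S)\ge v_i(T)+\theta$ for all old agents $i$ and all $S,T\subseteq G$. For a positive integer $N$, let $\M_N$ be the market with the new agents and $N$ new goods, called \emph{crumbs}. Old agents value each crumb at $\theta/(2N)$. New agents value each crumb at $1$, and we set their valuation $v_i$ on subsets of $G$ to zero.

Suppose, for contradiction, that every $\M_N$ has an equilibrium $(A,\p)$ at budgets $\e'$ within a factor $c$. Let $C$ be $c$ times the sum of all given budgets, old and new, and put $\gamma=2C/N$. The goods cost at most $C$ in total, so at least $N/2$ crumbs cost at most $\gamma$. Take $N\ge4$ large enough that $\gamma$ is smaller than every budget. \\

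\noindent
\textbf{Every agent can find a cheap crumb:} We show that, for every agent $i$, some crumb outside $A_i$ costs at most $2\gamma$. Suppose not, and choose a new agent $z\ne i$. Then every crumb of $z$ costs more than $2\gamma$, and two crumbs of price at most $\gamma$ lie outside $A_z$. If $z$ owns a crumb, she can exchange it for these two. If she owns none, she can afford one of them on its own. Either choice is affordable and strictly better for her, a contradiction. \\

\noindent
\textbf{Approximate thrift:} Put $B_i=A_i\cap G$ and let $S\subseteq G$. Suppose that $v_i(S)\ge v_i(B_i)$. Then agent $i$ strictly prefers to $A_i$ the bundle consisting of $S$, her own crumbs, and one more crumb of price at most $2\gamma$. This bundle costs more than $e'_i\ge\p(A_i)$, so
\[
\p(S)>\p(B_i)-2\gamma .
\]
For a new agent, taking $S=\emptyset$ gives $\p(B_i)<2\gamma$. If $i$ is an old agent and $v_i(S)>v_i(B_i)$, then she strictly prefers $S$ to $A_i$, because all crumbs together are worth only $\theta/2$ to her. Hence $\p(S)>e'_i$. \\

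\noindent
\textbf{The limit:} Let $N\to\infty$, so that $\gamma\to0$. Pass to a subsequence along which the sets $B_i$ are constant, and the budgets and the prices of the goods in $G$ converge. In the limit, each old agent can afford $B_i$ and satisfies T1 and T2. The goods of $G$ held by new agents have price zero. Give them to any old agent. Her spending is unchanged and her value does not fall, so T1 and T2 still hold. This is a thrifty outcome within a factor $c$ of $\M$, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:six}}\label{app:six}

By Claim~\ref{claim:thrifty}, it suffices to give an additive market with four agents that has no thrifty outcome within a factor $c$. The two new agents can be given the smallest of the four budgets. Put
\[
d=256c^4,\qquad r=1024c^5,\qquad s=32c^2r,\qquad X=16c^2s,\qquad F=18cX^2 .
\]
There are two \emph{rich} agents with budget $F$ each, a climber $K$ with budget $4cs$, and a partner $D$ with budget $d$. The goods are listed below, and all values not listed are zero.
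\begin{itemize}
\item There are $F$ \emph{coins}, each worth $1$ to the rich agents.
\item There are rungs $g_1,\ldots,g_X$. Rung $g_x$ is worth $x$ to the rich agents and $x^2$ to $K$.
\item There are $rX=s^2/2$ tokens, each worth $1$ to $K$ and to $D$.
\end{itemize}
Suppose that $(A,\p)$ is thrifty within a factor $c$. \\

\noindent
\textbf{The prices of coins and rungs:} All goods together cost at most $3cF$, so at least $F/2$ coins cost at most $6c$ each. A set of $2X^2$ such coins costs at most $2F/3$. By T2, each rich agent therefore has value at least $2X^2$. The rungs are worth at most $X^2$ to her in total, so she owns at least $X$ coins.

Each rich agent could exchange one of her coins for a coin of the other. By T1, all their coins have the same price $\lambda$. Every rung $g_x$ costs at least $\lambda x$, since a rich agent who does not own it could exchange $x$ coins for it. If a rich agent owns $g_x$, then it costs exactly $\lambda x$, since she could exchange it for $x$ coins of the other.

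By these facts and T0, a rich agent with value $v$ spends exactly $\lambda v$. Adding one of the other's coins and applying T2 gives $\lambda(v+1)\ge F$. Since $v+1\le2F$, we get $\lambda\ge1/2$. A coin owned by $K$ or $D$ would be free by T0, and T1 for a rich agent would then force $\lambda=0$. So the rich agents own all coins. One of them owns at least $F/2$, which gives $\lambda\le2c$.

Rungs have positive prices, so $D$ owns none. In summary, $1/2\le\lambda\le2c$, every rung $g_x$ costs at least $\lambda x$, and equality holds unless $K$ owns it. \\

\noindent
\textbf{The position of $K$:} Agent $K$ owns a rung of index at least $3$. Otherwise her value is at most $s^2/2+5<s^2$, while $g_s$ is worth $s^2$ and costs at most $2cs<4cs$, contrary to T2. Let $y\ge3$ be the largest index of a rung that she owns. Her budget is at most $4c^2s$, so $y\le8c^2s=X/2$.

She does not own $g_{y-1}$. If she did, she could exchange $g_y$ and $g_{y-1}$ for $g_{2y-2}$. This is strictly cheaper, and $(2y-2)^2\ge y^2+(y-1)^2$ for $y\ge3$, contrary to T1.

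Let $I$ be the set of tokens that $K$ owns, and let $O$ be the set of the other tokens. She is indifferent between $g_y$ and $g_{y-1}$ with $2y-1$ more tokens. She is also indifferent between $g_{y+1}$ and $g_y$ with $2y+1$ more tokens. Hence T1 gives:
\begin{itemize}
\item[(i)] any $2y-1$ tokens of $O$ cost at least $p_{g_y}-p_{g_{y-1}}\ge\lambda$;
\item[(ii)] any $2y+1$ tokens of $I$ cost at most $p_{g_{y+1}}-p_{g_y}\le\lambda$.
\end{itemize}

\noindent
\textbf{The tokens:} By T0, every token of $O$ with a positive price belongs to $D$. We distinguish three cases.
\begin{itemize}
\item Suppose that $|O|<X$. Then $D$ owns fewer than $X$ tokens, so by T2 any $X$ tokens cost at least $d$. Since $|I|\ge(r-1)X$, agent $K$ spends at least $(r-1)d>rd/2=4c^2s$. This exceeds her budget.
\item Suppose that $|I|\le X$. Then $|O|\ge(r-1)X$. As $2y-1\le X$, statement (i) shows that $O$ costs at least $(r-1)/2>cd$. This exceeds the budget of $D$.
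\item Otherwise, $|O|\ge2y-1$ and $|I|\ge2y+1$. By (i), some token of $O$ costs at least $\lambda/(2y-1)$, and it belongs to $D$. She could exchange it for any token of $I$, so by T1 every token of $I$ costs at least $\lambda/(2y-1)$. Then any $2y+1$ of them cost more than $\lambda$, contrary to (ii).
\end{itemize}
Every case is impossible, which proves the theorem. \qed

\section{Two Agents}\label{app:two}

\begin{proposition}
Every additive market with two agents has an equilibrium within a factor $2$.
\end{proposition}
\begin{proof}
Assume $e_1\ge e_2$. If agent $1$ values nothing, give all goods to agent $2$ at price zero. Otherwise, set prices proportional to the values of agent $1$, with total $e_1+e_2$. Agent $2$ keeps the budget $e_2$ and takes a best affordable bundle. Agent $1$ receives the remaining goods $A_1$ and the budget $e'_1=\p(A_1)$. Then $e_1\le e'_1\le e_1+e_2\le2e_1$. Since prices are proportional to her values, every bundle that she strictly prefers costs more than $e'_1$.
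\end{proof}

\end{document}
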